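\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\ball{{\mathbb B}}
\def\disc{{\mathbb D}}
\def\one{{\mathbf 1}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\E{{\mathcal E}}
\def\asym{{\mathfrak a}}
\def\eps{\varepsilon}
\def\sd{\bigtriangleup}
\def\sgn{\operatorname{sgn}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Sharp inverse Riesz-Sobolev inequalities]
{Sharp Inverse Riesz-Sobolev Inequalities for Sets of Disparate Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how far subsets of $\R^1$ can be from intervals when their
Riesz-Sobolev deficit is small. Their measures need be neither comparable nor strictly
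admissible. For $\R^d$ we prove a quadratic stability estimate which allows one of the
three sets to be arbitrarily small, with the optimal dependence on its measure.
A limiting case is the stability of Petty's projection inequality, with the optimal exponent.
\end{abstract}

\maketitle

\section{Introduction}

For a measurable set $E\subset\R^d$ of finite, positive measure $|E|$, let $E^\star$ be the
ball of the same measure centered at $0$, and let $r_E$ be its radius. According to the
Riesz-Sobolev inequality, the deficit
\[
\D=\D(A,B,C)=\langle \one_{A^\star}*\one_{B^\star},\one_{C^\star}\rangle
-\langle \one_A*\one_B,\one_C\rangle
\]
of any three such sets is nonnegative. It is a symmetric function of $(A,B,-C)$, so nothing
is lost by assuming that $|B|\le|A|\le|C|$. The triple is then called admissible if
$r_C\le r_A+r_B$, and strictly admissible if $r_C<r_A+r_B$. Burchard \cite{burchard} proved
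that a strictly admissible triple with $\D=0$ consists of homothetic ellipsoids.

The first approximate version of her theorem is due to Christ \cite{christ11}. For $d=1$ he
showed that $A$ is close to an interval, in a qualitative sense, if $\D(A,B,E)$ and
$\D(A,B,F)$ are both small for two suitable sets with $|F|=3|E|$. He subsequently eliminated
the second set and obtained the optimal exponent \cite{christ13}, and then treated all
dimensions \cite{christ15},\cite{christ17}. Variants for densities and for compact groups
are in \cite{franklieb} and \cite{christiliopoulou}. These estimates degenerate as the triple
approaches the boundary of the admissible range, and in particular as $|B|/|A|\to0$.

Our first result gives the exact modulus of stability for $d=1$. Let $\delta(E)$ be the
infimum of $|E\sd I|$ over all intervals $I$. Write $x_\pm=\max(\pm x,0)$, and define
\begin{equation}\label{eq:tauN}
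\tau=\tfrac12(|A|+|B|-|C|),\qquad
\N=\big|\{(a,b)\in A\times B: a+b\notin C\}\big|.
\end{equation}
Calculating with intervals shows that $\N=\D+\tau_+^2$ whenever $|C|\ge\big||A|-|B|\big|$.

\begin{theorem}\label{thm:line}
Let $A,B,C\subset\R$ be measurable sets with $0<|B|\le|A|\le|C|<\infty$, and suppose that
\begin{equation}\label{eq:hyp}
2\tau_-+100\,\D^{1/2}<|B|.
\end{equation}
Then each $E\in\{A,B,C\}$ satisfies
\begin{equation}\label{eq:modulus}
\delta(E)\le
\begin{cases}
2\D^{1/2}&\text{if }\tau\ge\D^{1/2},\\
(8\N)^{1/2}-2\tau&\text{if }\tau\le\D^{1/2}.
\end{cases}
\end{equation}
If $\tau\ge0$ then $\delta(E)\le(8\D)^{1/2}$, and there are $a,b\in\R$ for which
\begin{equation}\label{eq:centers}
\max\big(|A\sd(A^\star+a)|,\ |B\sd(B^\star+b)|,\ |C\sd(C^\star+a+b)|\big)\le30\,\D^{1/2}.
\end{equation}
\end{theorem}

In higher dimensions we measure each set on its own scale. Define
\[
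\asym(A,B,C)=\inf\Big(\frac{|A\sd(\psi A^\star+u)|}{|A|}+\frac{|B\sd(\psi B^\star+v)|}{|B|}
+\frac{|C\sd(\psi C^\star+u+v)|}{|C|}\Big),
\]
with the infimum taken over $\psi\in\operatorname{SL}(d,\R)$ and $u,v\in\R^d$.

\begin{theorem}\label{thm:space}
For each $d\ge2$ and $\rho\in(0,1]$ there is $c>0$ such that all measurable sets
$A,B,C\subset\R^d$ with $0<r_B\le r_A\le r_C\le r_A+(1-\rho)r_B<\infty$ satisfy
\begin{equation}\label{eq:space}
\D(A,B,C)\ge c\,r_A^{d-1}r_B^{d+1}\,\asym(A,B,C)^2.
\end{equation}
\end{theorem}

Because $c$ does not depend on $r_B/r_A$, one can let $r_B\to0$. For a set $E$ of finite
perimeter, with reduced boundary $\partial^*E$ and unit normal $n_E$, the polar projection
body $\Pi^\circ E$ is the unit ball of the norm
$\norm{b}_E=\frac12\int_{\partial^*E}|b\cdot n_E|$. Petty's projection inequality, as extended
in \cite{zhang},\cite{wang}, is the affine isoperimetric inequality
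$|\Pi^\circ E|\le|\Pi^\circ E^\star|$.

\begin{corollary}\label{cor:petty}
For each $d\ge2$ there is $c>0$ such that every $E\subset\R^d$ of finite perimeter and finite,
positive measure satisfies
\[
|\Pi^\circ E|\le\big(1-c\,\asym(E)^2\big)|\Pi^\circ E^\star|,
\]
where $\asym(E)$ is the infimum of $|E\sd E'|/|E|$ over all ellipsoids $E'$ with $|E'|=|E|$.
\end{corollary}

The following comments indicate what is new in these statements, and what is optimal.
\begin{enumerate}
\item
The best previous estimate for $d=1$ known to us is that of \cite{christ13}. With
$\eta=2\tau/|C|>0$ and an absolute constant $K$, it assumes that $\D\le K^{-1}\eta^4|C|^2$. It
yields $\delta(E)\le K\eta^{-1}\D^{1/2}$, with centers compatible to within
$K\eta^{-2}\D^{1/4}|C|^{1/2}$. Theorem~\ref{thm:line} removes $\eta$ from both conclusions,
weakens the hypothesis, and raises the exponent $\frac14$ to $\frac12$.
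\item
For every choice of the three measures, and every positive value of $\D$ permitted by
\eqref{eq:hyp}, equality in \eqref{eq:modulus} is attained in the limit by a sequence of
triples. Hypothesis \eqref{eq:hyp} is optimal except for the number $100$, which cannot be
lowered below $\sqrt8$. The examples are in \S\ref{sec:line}.
\item
Theorem~\ref{thm:line} applies to inadmissible triples. For $\N=0$ it says that
$\delta(E)\le|C|-|A|-|B|$ if $|C|<|A|+2|B|$. This is a form of the continuum $3k-4$ theorem
\cite{ruzsa},\cite{deroton}, whose diagonal case underlies \cite{christ11}. Robust $3k-4$
theorems for the integers, valid in a smaller range, are in \cite{lev},\cite{shaoxu}.
\item
The main theorem of \cite{christ17} is equivalent to \eqref{eq:space} with a constant that
also depends, in an unspecified way, on a lower bound for $r_B/r_A$. We use that theorem when
$r_B/r_A$ is bounded below; the contribution of Theorem~\ref{thm:space} is the regime
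$r_B/r_A\to0$. Carlen and Maggi \cite{carlenmaggi} studied large sets interacting through a
fixed radial kernel, obtaining an exponent larger than $2$.
\item
Both the factor $r_A^{d-1}r_B^{d+1}$ and the exponent $2$ are optimal. Take $A=A^\star$ and
$C=C^\star$, and form $B$ from $B^\star$ by moving the mass of its outer shell of thickness
$sr_B$ outward by a distance $\asymp sr_B$. Then $\asym\asymp s$ and
$\D=O(r_A^{d-1}r_B^{d+1}s^2)$. The constant $c$ must tend to zero with $\rho$, since
$\D(A,B,A+B)=0$ for homothetic convex sets. We do not determine the rate, and our proof
supplies no numerical value for $c$.
\item
Stability of Petty's inequality was proved for convex bodies by B\"or\"oczky \cite{boroczky},
in the Banach-Mazur distance and with an exponent that grows with $d$. Sharp stability of the
affine $L^p$ Sobolev inequality for $p>1$ is treated in \cite{flz},\cite{fly};
Corollary~\ref{cor:petty} concerns the geometric endpoint $p=1$. Its exponent is optimal,
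as perturbation of a ball by a spherical harmonic of degree three shows.
\end{enumerate}

The proof of Theorem~\ref{thm:line} discards the points responsible for many exceptional sums,
as in \cite{lev},\cite{shaoxu}, and then adapts arguments of Ruzsa \cite{ruzsa} and de Roton
\cite{deroton} to locate a long interval on which $\one_A*\one_B$ is large. The exact bound
comes from examining the two tails outside that interval.

The proof of Theorem~\ref{thm:space} has four steps. (i) Christ's flow reduces matters to sets
at a small distance $\alpha$ from balls. (ii) A calibration shows that deviations from the
local behavior of balls have total size $o(\alpha)$. (iii) Theorem~\ref{thm:line} is applied to
parallel one-dimensional slices; here it is essential that \eqref{eq:centers} holds for sets
of disparate measures. As in \cite{burchard},\cite{christ15}, the centers of the slices nearly
satisfy an additive functional equation. (iv) Each set is therefore within $o(\alpha)$ of its
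Steiner symmetrizations, on average, and hence of a ball, which is absurd. No second variation
is computed.

\section{The inverse inequality on the line}\label{sec:line}

We will use the continuum form of Pollard's inequality \cite[Theorem 1.1]{tao}: measurable
subsets $A,B$ of a circle of length $p$ satisfy
\begin{equation}\label{eq:pollard}
\int\min(\one_A*\one_B,t)\ge t\min(|A|+|B|-t,\,p)\quad\text{for }0\le t\le\min(|A|,|B|).
\end{equation}
By a limiting argument the same holds on $\R$, with $p=\infty$.

The additive combinatorics is contained in the next statement, whose proof is postponed to
\S\ref{sec:key}. No ordering of the measures is assumed in it.

\begin{proposition}\label{prop:key}
Let $A,B,C\subset\R$ have finite measures, and define $\tau,\N$ by \eqref{eq:tauN}. Suppose that
$t>0$ satisfies
\[
\tau\le t,\qquad \N\le2t^2,\qquad 12t-2\tau<\min(|A|,|B|).
\]
Then for each $E\in\{A,B,C\}$ and each $s\in(0,t]$,
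\begin{equation}\label{eq:key}
s\,\delta(E)-s^2\le\N-2\tau t+t^2.
\end{equation}
\end{proposition}

Large values of $\tau$ are handled by the truncation of Riesz \cite{riesz}, also used in
\cite{christ13}.

\begin{lemma}\label{lemma:truncate}
Let $A',B'$ be obtained by deleting the rightmost portion of $A$ and the leftmost portion of
$B$, each of measure $\sigma<\min(|A|,|B|)$. Then $\one_{A'}*\one_{B'}\ge\one_A*\one_B-\sigma$.
\end{lemma}

\begin{proof}
Each deletion removes from $A\cap(x-B)$ its intersection with a right half-line, and that
intersection has measure at most $\sigma$. One of the two half-lines contains the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
If $\tau\le\D^{1/2}$ then $\tau\le(\N/2)^{1/2}\le\D^{1/2}$. Proposition~\ref{prop:key} applies
with $s=t$ slightly larger than $(\N/2)^{1/2}$, and gives $\delta(E)\le4t-2\tau$. Let $t$
decrease to $(\N/2)^{1/2}$.

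If $\D^{1/2}<\tau<|B|/10$, it applies with $t=\tau$, and gives $s\,\delta(E)-s^2\le\D$. Let $s$
decrease to $\D^{1/2}$.

There remains the case $\tau\ge|B|/10>10\D^{1/2}$. Fix $t$ with $\D^{1/2}<t<\tau/10$. Write
\[
|A|=\tau_B+\tau_C,\qquad|B|=\tau_A+\tau_C,\qquad|C|=\tau_A+\tau_B.
\]
All of $\tau_A,\tau_B,\tau_C$ exceed $10t$. Only this symmetric information will be used, so it
suffices to treat $E=C$. Apply Lemma~\ref{lemma:truncate} with $\sigma=\tau_C-t$. This
replaces $\tau_C$ by $t$ and preserves $\tau_A,\tau_B$. The quantity
$\langle\one_{A^\star}*\one_{B^\star},\one_{C^\star}\rangle=\tau_A\tau_B+\tau_C|C|$ decreases by
exactly $\sigma|C|$, so the deficit does not increase. Thus $(A',B',C)$ has $\N\le t^2+\D\le2t^2$
and $\min(|A'|,|B'|)>10t$. Proposition~\ref{prop:key} with $s=t$ gives $\delta(C)\le2t$.
This completes the proof of \eqref{eq:modulus}.

Now let $\tau\ge0$. The convex function $\tau\mapsto(8\D+8\tau^2)^{1/2}-2\tau$ is at most
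$(8\D)^{1/2}$ at both ends of $[0,\D^{1/2}]$, so $\delta(E)\le(8\D)^{1/2}$. Fix $\lambda$ with
$\D^{1/2}<\lambda<|B|/100$. Choose intervals within $3\lambda$ of $A,B$ and correct their
lengths, to obtain $I=A^\star+a$ and $J=B^\star+b$ with $|A\sd I|,|B\sd J|\le6\lambda$. Since
$|I\setminus A|,|J\setminus B|\le3\lambda$, the function $g=\one_A*\one_B$ satisfies
$g\ge\one_I*\one_J-6\lambda$. Since $|B|-\tau\ge\frac12|B|>7\lambda$, it follows that
$g\ge\tau+\lambda$ at all points of $L=C^\star+a+b$ at distance at least $7\lambda$ from its
endpoints. On the other hand, by \eqref{eq:pollard},
\[
\int_{\R\setminus C}(g-\tau)_+\le\N+\tau|C|-\int\min(g,\tau)\le\N-\tau^2=\D<\lambda^2.
\]
Hence $|L\setminus C|\le15\lambda$ and $|L\sd C|\le30\lambda$. The pair $(a,b)$ remains bounded
as $\lambda$ decreases to $\D^{1/2}$, and any limit point satisfies \eqref{eq:centers}.
\end{proof}

To see that \eqref{eq:modulus} is exact, fix the three measures and a number
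$\delta\in(2\tau_-,|B|)$. Let $B,C,I_\pm$ be intervals centered at $0$, with
$|I_\pm|=|A|\pm\delta$. Choose sets $A_n\subset I_+$ of measure $|A|$ whose indicator functions
converge weakly to $\frac12(\one_{I_+}+\one_{I_-})$. Then $\delta(A_n)\to\delta$ and
\[
\N\to\tfrac12(\tau+\tfrac12\delta)^2+\tfrac12(\tau-\tfrac12\delta)_+^2.
\]
So $\D\to\delta^2/4$ if $\delta\le2\tau$, and $\N\to(2\tau+\delta)^2/8$ otherwise. In both cases
the right side of \eqref{eq:modulus} tends to $\delta$.

Next let $-|B|\le2\tau\le0$. Let $B$ be an interval, and let each of $A,C$ consist of two
intervals of equal length, widely separated and compatibly centered. Then $\D=(2\tau+|B|)^2/8$,
so that $2\tau_-+\sqrt8\,\D^{1/2}=|B|$. But $\delta(A)=|A|/2$, which violates \eqref{eq:modulus}
if $|A|>2|B|$.

\section{Reduction to small perturbations of balls}\label{sec:reduction}

We quote two results of Christ \cite{christ17}.
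\begin{itemize}
\item[(C1)] For each $r_0>0$, Theorem~\ref{thm:space} holds for triples with $r_B\ge r_0r_A$,
with a constant depending on $d,\rho,r_0$.
\item[(C2)] Any triple of bounded measurable sets can be joined to $(A^\star,B^\star,C^\star)$ by
a path of triples, continuous in $L^1$, along which the three measures are constant and $\D$ is
nonincreasing.
\end{itemize}

Suppose that Theorem~\ref{thm:space} fails for some $d,\rho$. Let $\ball$ be the closed unit ball.
After dilation there is a sequence of triples, which we write as $(A,rB,C)$, with
\[
A^\star=B^\star=\ball,\qquad C^\star=(1+\beta r)\ball,\qquad0\le\beta\le1-\rho,
\]
the $n$th of which satisfies $\D<n^{-4}r^{d+1}\asym^2$. The index $n$ will be suppressed. By (C1),
$r\to0$. We may assume that $\beta\to\beta_\infty$ and, by approximation, that the sets are
bounded. If $\asym>n^{-1}$, follow the path (C2) until $\asym=n^{-1}$. Because $\asym\le6$ always,
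the new triple satisfies $\D\le36n^{-2}r^{d+1}\asym^2$. So we may assume that $0<\asym\to0$ and
$\D=o(r^{d+1}\asym^2)$.

Set
\[
f_E=\one_E-\one_{E^\star},\qquad\alpha=\norm{f_A}_1+\norm{f_B}_1+\norm{f_C}_1.
\]
By affine invariance we can arrange that $\alpha\asymp\asym$. Thus
\begin{equation}\label{eq:standing}
r\to0,\qquad0<\alpha\to0,\qquad\D(A,rB,C)=o(r^{d+1}\alpha^2).
\end{equation}
From here on, $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$, and assertions are made for large
$n$. These symbols, and constants $c,K$, may depend on $d,\rho$ and on any parameters which are
held fixed.

\begin{lemma}\label{lemma:moments}
Fix $\phi\in C_c^\infty(\R^d)$ equal to $1$ on $2\ball$. We may assume, in addition to
\eqref{eq:standing}, that $\int f_A\phi P=o(\alpha)$ for all homogeneous harmonic polynomials $P$
of degree $1$ or $2$, and that $\int f_B\phi P=o(\alpha)$ for those of degree $1$.
\end{lemma}

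\begin{proof}
Replace $A,B,C$ by $e^MA+u$, $e^MB+v$, $e^MC+u+rv$, where $M$ is a symmetric matrix of trace zero
and $M,u,v=O(\alpha)$. This preserves $\D$, $\asym$, and the relation $\alpha\asymp\asym$. It
changes the two moments, which are $O(\alpha)$, by
\[
\int_\ball\nabla P(a)\cdot(Ma+u)\,da+O(\alpha^2)\qquad\text{and}\qquad|\ball|P(v)+O(\alpha^2).
\]
The integral equals $|\ball|P(u)$ if $P$ is linear, and a fixed positive multiple of
$\operatorname{tr}(M'M)$ if $P(a)=a\cdot M'a$ with $M'$ symmetric of trace zero. So $M,u,v$ can
be chosen to make all of the moments $O(\alpha^2)$.
\end{proof}

Define
\[
w_b(a)=\one_A(a)-\one_C(a+rb),\qquad\omega(b)=r^{-1}\norm{w_b}_1,\qquad
\nu(b)=r^{-1}|A\sd(A+rb)|.
\]
Let $w_b^\star,\omega^\star$ be the corresponding functions for $A^\star,C^\star$. With $\sigma$
denoting surface measure on the unit sphere $S^{d-1}$, we have locally uniformly
\[
\omega^\star(b)\to W(b)=\int_{S^{d-1}}|b\cdot\xi-\beta_\infty|\,d\sigma(\xi).
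\]
Since $2|A\cap(C-rb)|=|A|+|C|-r\omega(b)$,
\begin{equation}\label{eq:Domega}
2r^{-d-1}\D(A,rB,C)=\int_B\omega-\int_\ball\omega^\star.
\end{equation}
Let $\eps=\int_\ball(\omega-\omega^\star)$. By the Riesz-Sobolev inequality for $(A,r\ball,C)$,
together with \eqref{eq:standing},
\begin{equation}\label{eq:eps}
0\le\eps=\int_{\ball\setminus B}\omega-\int_{B\setminus\ball}\omega+o(\alpha^2).
\end{equation}

\begin{lemma}\label{lemma:crude}
For all $b\in\R^d$, $c\min(|b|,r^{-1})-K\le\omega(b)\le K(1+|b|)$. Consequently $\eps=O(\alpha)$.
\end{lemma}

\begin{proof}
The function $\nu$ is subadditive, and
\begin{equation}\label{eq:triangle}
|\omega(b)-\omega(b')|\le\nu(b-b')\le\omega(b)+\omega(b').
\end{equation}
Since $\int_B\omega=O(1)$, $\omega$ is $O(1)$ on a subset of $\ball$ of measure $\frac34|\ball|$.
The difference set of this subset contains a ball of fixed radius about $0$. Hence
$\nu(b)=O(1+|b|)$, and the upper bound follows. If $k=\lceil2/(r|b|)\rceil$ then
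$k\nu(b)\ge\nu(kb)\ge2r^{-1}(|\ball|-\alpha)$. As $\omega(b)\ge\nu(b)-\omega(0)$, this gives the
lower bound.
\end{proof}

\section{Localization near the unit sphere}\label{sec:local}

For concentric balls, the sign of $w_b(a)$ is dictated by that of
\[
s(a,b)=\sgn\big(|a+rb|-|a|-\beta r\big).
\]
We now measure the failure of this rule for $A,C$. The device is a nonlocal calibration, in the
spirit of \cite{cabre},\cite{pagliari}. It is modeled on the use of the field $a/|a|$ by Fusco
and Julin \cite{fuscojulin}, and is cut off away from the sphere as in \cite{fischerhensel}.

Let $\Sigma_\zeta=\{a:\big||a|-1\big|\le\zeta\}$. For fixed $\zeta\in(0,\frac1{10}]$ choose a
smooth radial function $\chi$ with $\one_{\Sigma_\zeta}\le\chi\le\one_{\Sigma_{2\zeta}}$. Let
$\lambda$ be the mean of $\sgn(b_1-\beta)$ over $b\in\ball$. Then $|\lambda|\le1-c$, because
$0\le\beta\le1-\rho$. Define
\begin{gather*}
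Z(a,b)=\chi(a)s(a,b)+(1-\chi(a))\lambda,\qquad e(a,b)=|w_b(a)|-Z(a,b)w_b(a),\\
\E_\zeta=r^{-1}\int_\ball\int_{\R^d}e(a,b)\,da\,db.
\end{gather*}
Then $e\ge0$, and
\begin{equation}\label{eq:penalty}
e(a,b)\ge c|w_b(a)|\quad\text{if }a\notin\Sigma_{2\zeta}\text{ or }s(a,b)w_b(a)<0.
\end{equation}
The goal of this section is the following.

\begin{proposition}\label{prop:local}
For every fixed $\zeta\in(0,\frac1{10}]$ and every unit vector $\theta$:
\begin{enumerate}
\item[(a)] $|(E\sd E^\star)\setminus\Sigma_\zeta|=o(\alpha)$ for each $E\in\{A,B,C\}$;
\item[(b)] $\E_\zeta=o(\alpha)$;
\item[(c)] $|\{a\in(A\sd\ball)\setminus\Sigma_\zeta:|a\cdot\theta|<r\}|=o(r\alpha)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lemma:calibration}
One has $\E_\zeta=\eps-\int f_AH_1+\int f_CH_2$, where $H_1,H_2$ converge uniformly to continuous,
compactly supported radial functions. In particular, $\E_\zeta=O(\alpha)$.
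\end{lemma}

\begin{proof}
If $b\in\ball$ and $w_b^\star(a)\ne0$ then $a\in\Sigma_{2r}$ and $s(a,b)=w_b^\star(a)$. Hence
$|w_b^\star|=Zw_b^\star$. Since $\int f_A=\int f_C=0$, the identity holds with
\[
H_1(a)=r^{-1}\int_\ball(Z(a,b)-\lambda)\,db,\qquad
H_2(a)=r^{-1}\int_\ball(Z(a-rb,b)-\lambda)\,db.
\]
For $|a|\ge\frac12$ put $\xi=a/|a|$ and $z=r/(2|a|)$. By squaring one finds that
\begin{align*}
s(a,b)&=\sgn\big(\xi\cdot b-\beta+z(|b|^2-\beta^2)\big),\\
s(a-rb,b)&=\sgn\big(\xi\cdot b-\beta-z(|b|^2-\beta^2)\big).
\end{align*}
Let $\Lambda(z)=\int_\ball\big(\sgn(b_1-\beta+z(|b|^2-\beta^2))-\lambda\big)\,db$. Then
$\Lambda(0)=0$. Moreover $\Lambda$ is a $C^1$ function of $(z,\beta)$ near $(0,\beta_\infty)$,
because the hyperplane $b_1=\beta_\infty$ is transverse to $S^{d-1}$. Now
$H_1(a)=\chi(a)\Lambda(z)/r$, and
\[
H_2(a)=\chi(a)\Lambda(-z)/r-\nabla\chi(a)\cdot\int_\ball b\,\big(s(a-rb,b)-\lambda\big)\,db+O(r).
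\]
Both have uniform limits of the required kind.
\end{proof}

\begin{lemma}\label{lemma:AC}
Conclusion {\rm(a)} holds for $A$ and $C$. Moreover, $\E_\zeta=\eps+o(\alpha)$.
\end{lemma}

\begin{proof}
Let $F=\gamma f_A$, where $\gamma:\R^d\to[0,1]$ is a fixed Lipschitz function which vanishes on
$\Sigma_{3\zeta}$ and equals $1$ outside $\Sigma_{4\zeta}$. Let $|h|\le r/2$ and $\gamma(a)\ne0$.
Then $a,a+h$ lie in the same component of the complement of $\Sigma_{2\zeta}$, so
\[
|f_A(a+h)-f_A(a)|=|\one_A(a+h)-\one_A(a)|\le|w_b(a)|+|w_{b-h/r}(a+h)|.
\]
Average over $|b|\le\frac12$ and use \eqref{eq:penalty}, to obtain
\begin{equation}\label{eq:shift}
\norm{F(\cdot+h)-F}_1\le Kr\big(\E_\zeta+|(A\sd\ball)\setminus\Sigma_{2\zeta}|\big)
\quad\text{for }|h|\le r/2.
\end{equation}
The right side is $O(r\alpha)$. Put $\ell=r+(2\alpha/|\ball|)^{1/d}$. By the triangle inequality,
$\norm{F(\cdot+h)-F}_1=O(\ell\alpha)$ for $|h|\le\ell$. Since $|\{F\ne0\}|\le\alpha$, for each $a$
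we have $F(a+h)=0$ for at least half of these $h$. Averaging over $h$ gives
$\norm F_1=O(\ell\alpha)=o(\alpha)$.

If $b\in\ball$ and $a+rb\notin\Sigma_{5\zeta}$ then $|f_C(a+rb)|\le|F(a)|+Ke(a,b)$. Integration
gives $|(C\sd C^\star)\setminus\Sigma_{5\zeta}|=o(\alpha)$. As $\zeta$ is arbitrary, (a) holds for
$A$ and $C$. Finally, the limits of $H_1,H_2$ are bounded, continuous, and constant on $S^{d-1}$,
while $\int f_A=\int f_C=0$. So (a) implies that $\int f_AH_1$ and $\int f_CH_2$ are $o(\alpha)$.
\end{proof}

\begin{lemma}\label{lemma:omega}
After passage to a subsequence, $\omega\ge W-o(1)$ uniformly on compact sets, and $\omega\to W$
uniformly on $\ball$.
\end{lemma}

\begin{proof}
The measures $-r^{-1}w_0\,da$ are bounded in norm. Along a subsequence they converge weak$^*$,
on the one-point compactification of $\R^d$, to a signed measure $\mu$. Its total mass is
$\lim r^{-1}(|C|-|A|)=\beta_\infty\sigma(S^{d-1})$. Let $b_n\to b$. If $\varphi$ is a constant
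plus an element of $C_c^\infty$ then
\[
r^{-1}\int(w_{b_n}-w_0)\varphi=\int_C\frac{\varphi(a)-\varphi(a-rb_n)}r\,da
\to\int_{S^{d-1}}\varphi(\xi)\,b\cdot\xi\,d\sigma(\xi).
\]
Write $\mu=m\sigma+\mu_s$, with $\mu_s$ singular with respect to $\sigma$. By lower
semicontinuity of the norm,
\begin{equation}\label{eq:liminf}
\liminf\omega(b_n)\ge\int|b\cdot\xi-m(\xi)|\,d\sigma(\xi)+\norm{\mu_s}.
\end{equation}
Let $j(t)=\int_\ball|b_1-t|\,db$. Since $\eps\to0$, we have $\int_\ball\omega\to\int_\ball W$. So
Fatou's lemma gives $\int(j(m)-j(\beta_\infty))\,d\sigma+|\ball|\,\norm{\mu_s}\le0$. The total
mass of $\mu_s$ is $\int(\beta_\infty-m)\,d\sigma$, and therefore
\[
\int\big(j(m)-j(\beta_\infty)-j'(\beta_\infty)(m-\beta_\infty)\big)\,d\sigma
+\big(|\ball|-|j'(\beta_\infty)|\big)\norm{\mu_s}\le0.
\]
The function $j$ is convex, and on $(-1,1)$ it is strictly convex with $|j'|<|\ball|$. Hence
$\mu_s=0$ and $m=\beta_\infty$. The first assertion now follows from \eqref{eq:liminf}. Because
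the integrals over $\ball$ converge, it also follows that $\omega\to W$ in $L^1(\ball)$.

In view of \eqref{eq:triangle}, uniform convergence will follow if we show that for each fixed
$\eta\in(0,\rho/10)$,
\begin{equation}\label{eq:equi}
\sup_{|h|\le\eta}\nu(h)\le K\eta+o(1),\quad\text{with $K$ independent of $\eta$.}
\end{equation}
Take $\zeta=\frac1{10}$. Fix a smooth, compactly supported vector field $X$ with $|X|\le1$, equal
to $a/|a|$ on $\Sigma_{3\zeta}$. The map $\Phi(a)=a-3\eta rX(a)$ is a diffeomorphism whose
Jacobian determinant is within $K\eta r$ of $1$. Given $|h|\le\eta$, put $a'=\Phi(a)+rh$. Then
$|a'-a|\le4\eta r$, and $|a'|\le|a|-2\eta r$ if $a\in\Sigma_{3\zeta}$.

Let $Y(a)$ be the set of all $z$ with $|z-a|<(1-\frac\rho2)r$, subject when
$a\in\Sigma_{3\zeta}$ to the further condition $(\beta-2\eta)r<|z|-|a|<\beta r$. Then
$|Y(a)|\ge c\eta r^d$. For $z\in Y(a)$, both $b=(z-a)/r$ and $b'=(z-a')/r$ belong to $\ball$.
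Moreover, either $a,a'\notin\Sigma_{2\zeta}$, or else $s(a,b)=-1$ and $s(a',b')=1$.

Suppose that $a\in A$ and $a'\notin A$. Then $w_b(a)=1$ if $z\notin C$, and $w_{b'}(a')=-1$ if
$z\in C$. In either case $e(a,b)+e(a',b')\ge c$, by \eqref{eq:penalty}. Integration over $z$ and
$a$ yields
\[
|\{a\in A:a'\notin A\}|\le K\eta^{-1}r\,\E_\zeta=o(r),
\]
uniformly in $h$. Use this for the given $h$ and for $h=0$. It shows that $A\cap(A-rh)$ contains
$\Phi(A)$, apart from a set of measure $o(r)$. Since $|\Phi(A)|\ge|A|-K\eta r$, \eqref{eq:equi}
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The function $W$ is radial, nondecreasing in $|b|$, and strictly increasing for
$|b|>\beta_\infty$. Let $W_1$ be its value on $S^{d-1}$. Since $|B|=|\ball|$, \eqref{eq:eps} can
be rewritten as
\[
\eps+\int_{\ball\setminus B}(W_1-\omega)+\int_{B\setminus\ball}(\omega-W_1)=o(\alpha^2).
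\]
By Lemma~\ref{lemma:omega}, supplemented for large $|b|$ by Lemma~\ref{lemma:crude}, both
integrands are uniformly $\ge-o(1)$, and both are bounded below by a positive constant outside
$\Sigma_\zeta$. As $\eps\ge0$, we conclude that $\eps=o(\alpha)$ and that (a) holds for $B$.
Lemma~\ref{lemma:AC} now gives (b).

The right side of \eqref{eq:shift} is therefore $o(r\alpha)$. By telescoping, the integral of
$|F|$ over a slab of width $r/2$ orthogonal to $\theta$ is at most
$\norm{F(\cdot+r\theta/2)-F}_1$. This proves (c) with $4\zeta$ in place of $\zeta$, which suffices.
\end{proof}

\section{Additive structure of the centers of slices}\label{sec:slices}

Fix a unit vector $\theta$, and use orthogonal coordinates $a=(x,t)$, $b=(h,v)$ in
$\R^{d-1}\times\R$ in which $\theta=(0,1)$. Let $E_x=\{t:(x,t)\in E\}$. The Steiner
symmetrization $S_\theta E$ is the set with slices $(E_x)^\star$. For $S\subset\R$ define
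\[
\ell^\pm(S)=|\{t\in S:\pm t>0\}|,\quad p(S)=\tfrac12(\ell^+(S)-\ell^-(S)),\quad
q(S)=|S\sd(S^\star+p(S))|.
\]
If $S$ is an interval containing $0$ then $p(S)$ is its center. In general
$|p(S)-p(S')|\le\frac12|S\sd S'|$. Write $p_E(x)=p(E_x)$ and $q_E(x)=q(E_x)$, so that
$\norm{p_E}_1\le\alpha$ for $E=A,B,C$.

Let $\disc$ be the open unit ball of $\R^{d-1}$, let $y(x)=(1-|x|^2)_+^{1/2}$, and let
\[
\Omega=\{(x,h)\in\disc\times\disc:|\beta_\infty-x\cdot h|<y(x)y(h)\}.
\]
This open set contains $(x,\beta_\infty x)$ and $(\beta_\infty x,x)$ for every $x\in\disc$, so it
projects onto both factors. In the next two lemmas $U,V$ are fixed open balls with
$\overline U\times\overline V\subset\Omega$.

\begin{lemma}\label{lemma:slices}
The function $R(x,h)=p_C(x+rh)-p_A(x)-rp_B(h)$ satisfies
\[
\iint_{U\times V}\big(r^{-1}|R(x,h)|+q_A(x)+q_B(h)+q_C(x+rh)\big)\,dx\,dh=o(\alpha).
\]
\end{lemma}

\begin{proof}
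Let $D(x,h)$ be the one-dimensional deficit of $(A_x,rB_h,C_{x+rh})$. By Fubini's theorem,
$r^{d-1}\iint D$ is the amount by which Steiner symmetrization lowers $\D(A,rB,C)$. Thus
\begin{equation}\label{eq:slicedeficit}
\iint D(x,h)\,dx\,dh=o(r^2\alpha^2).
\end{equation}
To exploit this we must show that nearly all of these triples of slices are admissible.

Put $v_0(x,h)=(\beta_\infty-x\cdot h)/y(x)$. Fix $\eta>0$ so that $y(x)\ge10\eta$ and
$|v_0|\le y(h)-10\eta$ on $U\times V$. Then fix $\zeta$, sufficiently small in terms of $\eta$.
If $a=(x,t)\in\Sigma_{2\zeta}$ with $x\in U$ and $t>-r$, then $|t-y(x)|\le K\zeta$, with $K$
depending only on $\eta$. For $b=(h,v)\in\ball$ with $h\in V$, it follows that
\[
\big|r^{-1}(|a+rb|-|a|)-\beta-y(x)(v-v_0)\big|\le K\zeta+o(1).
\]
So $s(a,b)=\sgn(v-v_0)$ for such $a,b$, provided that $|v-v_0|\ge\eta$. Define
\[
\kappa(x,h)=|(-r,r)\setminus A_x|+\int_{|v|<y(h)}\int_\R e\big((x,t),(h,v)\big)\,dt\,dv.
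\]
By parts (b) and (c) of Proposition~\ref{prop:local}, $\iint_{U\times V}\kappa=o(r\alpha)$.
We claim that
\begin{equation}\label{eq:halves}
\big|\ell^\pm(C_{x+rh})-\ell^\pm(A_x)-rv_0\big|\le2\eta r+K_0\kappa(x,h)\quad\text{on }U\times V,
\end{equation}
for a constant $K_0$.

Indeed, let $v\in(v_0+\eta,v_0+2\eta)$. If $t>-rv$, $t+rv\in C_{x+rh}$, and $t\notin A_x$, then
$w_b(a)=-1$, so $e(a,b)\ge c$ by \eqref{eq:penalty}. Therefore
\begin{align*}
\ell^+(C_{x+rh})&\le|A_x\cap(-rv,\infty)|+K\int e\,dt\\
&\le\ell^+(A_x)+rv+|(-r,r)\setminus A_x|+K\int e\,dt.
\end{align*}
Averaging over $v$ gives the upper bound for $\ell^+(C_{x+rh})$. For
$v\in(v_0-2\eta,v_0-\eta)$ it is the points with $w_b(a)=1$ that satisfy $e\ge c$, and the lower
bound follows in the same way. The reflection $(t,v)\mapsto(-t,-v)$ gives both bounds for $\ell^-$.

Call $(x,h)\in U\times V$ good if $K_0\kappa\le\eta r$, if $D\le r^2\alpha$, and if each of
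$A_x,B_h,C_{x+rh}$ differs by a set of measure at most $\eta$ from the corresponding slice of
$A^\star,B^\star,C^\star$. The other pairs form a set of measure $o(\alpha)$. For the first two
conditions this is Chebyshev's inequality. For the third it follows from
Proposition~\ref{prop:local}(a), because the lines in question meet $\Sigma_\zeta$ in sets of
length at most $\eta/2$.

For a good pair, \eqref{eq:halves} gives
\[
\big||C_{x+rh}|-|A_x|\big|\le r(2|v_0|+6\eta)<r(2y(h)-\eta)\le r|B_h|.
\]
So the triple of slices is admissible. Its smallest measure is $r|B_h|\ge\eta r>100D^{1/2}$. By
\eqref{eq:centers}, the three slices are within $30D^{1/2}$ of compatibly centered intervals of
the same measures. These intervals contain $0$, by the third condition in the definition of a
good pair. Hence
\[
|R(x,h)|+q_A(x)+rq_B(h)+q_C(x+rh)\le KD(x,h)^{1/2}.
\]
By \eqref{eq:slicedeficit} and Cauchy-Schwarz, good pairs contribute $o(\alpha)$ to the integral
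in the statement.

For the other pairs we use $|p_C(x+rh)-p_A(x)|\le2\eta r+K_0\kappa$, which follows from
\eqref{eq:halves}. For $p_B,q_A,q_B,q_C$ we use the trivial bound
$|p(S)|+q(S)\le12+3|S\setminus[-2,2]|$. These pairs have measure $o(\alpha)$, and
$\iint\kappa=o(r\alpha)$. So by Proposition~\ref{prop:local}(a) they too contribute $o(\alpha)$.
\end{proof}

\begin{lemma}\label{lemma:affine}
Let $U'$ be a fixed ball whose closure lies in $U$. There are $k\in\R^{d-1}$ and $c_1,c_2\in\R$,
all $O(\alpha)$, such that
\[
\int_U|p_A(x)-k\cdot x-c_1|\,dx+\int_V|p_B(h)-k\cdot h-c_2|\,dh+\int_{U'}|p_C-p_A|=o(\alpha).
\]
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(V)$ with $\int\varphi=1$, and let $k=-\int p_B\nabla\varphi=O(\alpha)$.
Subtracting the linear function $x\mapsto k\cdot x$ from each of $p_A,p_B,p_C$ leaves $R$
unchanged, so we may suppose that $k=0$. The function $Q(x)=\int p_C(x+rh)\varphi(h)\,dh$ then
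satisfies
\[
\nabla Q(x)=-r^{-1}\int R(x,h)\nabla\varphi(h)\,dh,\qquad
Q(x)-p_A(x)=r\int p_B\varphi+\int R(x,h)\varphi(h)\,dh.
\]
Thus $\norm{\nabla Q}_{L^1(U)}=o(\alpha)$, and $Q-p_A$ is within $o(r\alpha)$ of a constant in
$L^1(U)$. Poincar\'e's inequality gives the estimate for $p_A$.

The same two facts show that $\norm{p_A(\cdot-rh)-p_A}_{L^1(U')}=o(r\alpha)$, uniformly for
$h\in V$. Combining this with the bound for $R(x-rh,h)$, we find that
\[
\iint_{U'\times V}\big|r^{-1}(p_C(x)-p_A(x))-p_B(h)\big|\,dx\,dh=o(\alpha).
\]
Freezing a suitable $x$ gives the estimate for $p_B$. Since $\norm{p_B}_{L^1(V)}=O(\alpha)$, we
also get $\norm{p_C-p_A}_{L^1(U')}=O(r\alpha)$. Finally $c_1,c_2=O(\alpha)$, because $p_A,p_B$
are $O(\alpha)$ in $L^1(U),L^1(V)$.
\end{proof}

\begin{proposition}\label{prop:steiner}
For each $E\in\{A,B,C\}$, $\int_{S^{d-1}}|E\sd S_\theta E|\,d\sigma(\theta)=o(\alpha)$.
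\end{proposition}

\begin{proof}
Keep $\theta$ fixed for the moment. If $P$ is an affine function of $x$, then $tP(x)$ is a sum of
homogeneous harmonic polynomials of degrees $1$ and $2$. The difference
$\phi(a)tP(x)-\sgn(t)y(x)P(x)$ is bounded, and tends to zero uniformly as $|a|\to1$. So by
Lemma~\ref{lemma:moments} and Proposition~\ref{prop:local}(a),
\begin{equation}\label{eq:orth}
\int p_A\,yP=o(\alpha),\qquad\int p_B\,y=o(\alpha).
\end{equation}

Choose countably many triples $(U',U,V)$ as above, so that the balls $U'$ cover $\disc$, and so
do the balls $V$. Any subsequence has a further subsequence along which $(k,c_1,c_2)/\alpha$
converges for each of them. Then $p_A/\alpha$ and $p_B/\alpha$ converge in
$L^1_{\rm loc}(\disc)$ to locally affine, hence affine, functions $P_A,P_B$ with the same
gradient. Since $\norm{p_A}_1,\norm{p_B}_1\le\alpha$, and since $y$ is continuous and vanishes
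outside $\disc$, we may pass to the limit in \eqref{eq:orth}. With $P=P_A$ this gives $P_A=0$.
Then $P_B$ is constant, and the second relation gives $P_B=0$.

Thus, along the whole sequence, $p_E/\alpha\to0$ in $L^1_{\rm loc}(\disc)$ for $E=A,B$, and by
Lemma~\ref{lemma:affine} for $E=C$. The same holds for $q_E/\alpha$, by
Lemma~\ref{lemma:slices}. Since $|S\sd S^\star|\le q(S)+2|p(S)|$, for each fixed
$\eta\in(0,\frac1{10})$ we have
\[
\alpha^{-1}\big|(E\sd S_\theta E)\cap\{|x|\le1-\eta\}\big|\to0.
\]
On each line parallel to $\theta$, the measure of $E\sd S_\theta E$ is at most twice that of
$E\sd E^\star$. So the left side is at most $2$, and its integral over $\theta$ tends to zero.

For the same reason, the rest of $E\sd S_\theta E$ has measure at most
$2|(E\sd E^\star)\cap\{|x|>1-\eta\}|$. A point $a\in\Sigma_\eta$ satisfies $|x|>1-\eta$ only if
$|a\cdot\theta|\le2\eta^{1/2}$. By Proposition~\ref{prop:local}(a), this part therefore has
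integral over $\theta$ at most $K\eta^{1/2}\alpha+o(\alpha)$, with $K$ independent of $\eta$.
Let $\eta\to0$.
\end{proof}

\section{Conclusion of proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $E\in\{A,B,C\}$, and let $T_\theta$ be the reflection in $\theta^\perp$. Since $S_\theta E$ is
invariant under $T_\theta$, we have $|E\sd T_\theta E|\le2|E\sd S_\theta E|$. If $\xi\in S^{d-1}$
is fixed and $\theta$ is uniformly distributed, then $\xi'=T_\theta\xi$ has density proportional
to $|\xi-\xi'|^{2-d}$, which is bounded below. So Proposition~\ref{prop:steiner} gives
\[
\int_0^\infty\iint|\one_E(s\xi)-\one_E(s\xi')|\,d\sigma(\xi)\,d\sigma(\xi')\,s^{d-1}\,ds=o(\alpha).
\]
Let $\tilde E$ be the union of those spheres centered at $0$ of which $E$ occupies more than half.
Then $|E\sd\tilde E|=o(\alpha)$. By Proposition~\ref{prop:local}(a), this remains true if
$\tilde E$ is redefined to agree with $E^\star$ outside $\Sigma_{\zeta_n}$, where $\zeta_n\to0$
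sufficiently slowly.

Write $\one_{\tilde E}(a)-\one_{E^\star}(a)=f(|a|)$. The support of $f$ shrinks to $\{1\}$, while
$\int|f|=O(\alpha)$ and $\int f(s)s^{d-1}\,ds=o(\alpha)$. Choose $\theta$, depending on $n$, with
$|E\sd S_\theta E|=o(\alpha)$. Steiner symmetrization is a contraction in $L^1$, so
$|\tilde E\sd S_\theta\tilde E|=o(\alpha)$. Uniformly for $|x|\le\frac12$,
\[
|\tilde E_x|-|(E^\star)_x|=2\int f(s)\frac{s}{(s^2-|x|^2)^{1/2}}\,ds=o(\alpha).
\]
Within the cylinder $|x|\le\frac12$, therefore, $E^\star$ differs by $o(\alpha)$ from
$S_\theta\tilde E$, and hence from $\tilde E$. That cylinder contains at least a fixed proportion
of the radial set $\tilde E\sd E^\star$. Consequently $|E\sd E^\star|=o(\alpha)$.

Summing over $E=A,B,C$ yields $\alpha=o(\alpha)$. This contradicts \eqref{eq:standing}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:petty}]
Dilate so that $E^\star=\ball$, and let $B$ be the dilate of $\Pi^\circ E$ of measure $|\ball|$.
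Apply Theorem~\ref{thm:space} with $\rho=1$ to $(E,rB,E)$, and use \eqref{eq:Domega}. One has
$r^{-1}|E\sd(E+rb)|\le2\norm b_E$, with equality in the limit $r\to0$ for the ball. Therefore
\[
c\,\asym(E)^2\le\int_B\norm b_E\,db-\int_\ball\norm b_\ball\,db
=\frac d{d+1}|\ball|^{1+1/d}\big(|\Pi^\circ E|^{-1/d}-|\Pi^\circ\ball|^{-1/d}\big).
\]
Since $\asym(E)\le2$, the corollary follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Throughout this section $A,B,C\subset\R$, and $g=\one_A*\one_B$.

\subsection*{Removal of exceptional points}
Perform three operations in succession, each using the current sets. Delete from $A$ every $a$ with
$|(a+B)\setminus C|>2t$. Delete from $B$ every $b$ with $|(A+b)\setminus C|>2t$. Adjoin to $C$
every $x$ with $g(x)>2t$.

Let $m$ be the total measure of the points involved. Then $\N$ decreases by at least $2tm$, so
$m\le t$. Since $2\tau$ decreases by $m$, the right side of \eqref{eq:key} decreases by at least
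$tm$. The left side decreases by at most $sm\le tm$. It therefore suffices to prove
\eqref{eq:key} for the new sets. These satisfy $\N\le2t^2$, $\min(|A|,|B|)>8t$, and
\begin{gather}
|C|<|A|+|B|+\min(|A|,|B|)-10t,\label{eq:Csmall}\\
|(a+B)\setminus C|\le2t\ \ (a\in A),\qquad|(A+b)\setminus C|\le2t\ \ (b\in B),\qquad
\{g>2t\}\subset C.\label{eq:regular}
\end{gather}
By continuity, the first inequality in \eqref{eq:regular} extends to the closure of $A$. It also
forces $A$ to be bounded, since $|(a+B)\cap C|\to0$ as $|a|\to\infty$. Likewise $B$ is bounded.
After translating, and interchanging $A$ with $B$ if necessary, we have $A,B\subset[0,p]$ with
$\inf A=0$ and $\sup A=p$. Then
\begin{equation}\label{eq:double}
\text{$x$ and $x+p$ lie in $C$ for all $x\in B$ outside a set of measure $\le4t$.}
\end{equation}

\subsection*{A long interval in $C$}
Following Ruzsa \cite{ruzsa}, let $\pi$ be the projection onto $\R/p\mathbb Z$. It preserves the
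measures of $A$ and $B$. By \eqref{eq:pollard},
\[
t\min(|A|+|B|-t,\,p)\le\int\min(\one_{\pi A}*\one_{\pi B},t)\le t|\pi C|+\N.
\]
By \eqref{eq:double} and \eqref{eq:Csmall}, $|\pi C|\le|C|-|B|+4t<|A|+|B|-6t$. The minimum on the
left is thus less than $|A|+|B|-4t$. In other words,
\[
\Gamma=|A|+|B|-p>4t.
\]

Next we adapt the crossing argument of de Roton \cite{deroton}. Let
$G(x)=\int_{-\infty}^x(\one_A+\one_B-\one_{[0,p]})$. Then $G(0)=0$ and $G(p)=\Gamma$. Almost
everywhere, $|G'|\le1$, and $G'\ge0$ on $B$. Inclusion-exclusion in the intervals $[0,x]$ and
$[x,p]$ gives
\begin{equation}\label{eq:G}
g(x)\ge G(x)\ \ (x\le p),\qquad g(x+p)\ge\Gamma-G(x)\ \ (x\ge0).
\end{equation}
Since $\Gamma>4t$, for each $x\in[0,p]$ at least one of $x,x+p$ belongs to $C$. Both do if
$2t<G(x)<\Gamma-2t$.

Let $u$ be the largest point at which $G\le2t$, and $u'$ the smallest at which $G\ge\Gamma-2t$.
These are distinct points of $(0,p)$. Suppose that $u'<u$. Then $G$ descends from $\Gamma-2t$ to
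$2t$, so the set of $x\in[0,p]\setminus B$ with $2t<G(x)<\Gamma-2t$ has measure at least
$\Gamma-4t$. Together with \eqref{eq:double}, this gives
\[
|C|\ge p+(|B|-4t)+(\Gamma-4t)=|A|+2|B|-8t,
\]
contrary to \eqref{eq:Csmall}. Hence $u<u'$. With $v=u'+p$, we conclude from \eqref{eq:G} that
\begin{equation}\label{eq:long}
v-u>p,\qquad g>2t\text{ on }(u,v),\qquad(u,v)\subset C.
\end{equation}

\subsection*{The two tails}
For each $E\in\{A,B,C\}$ we will produce a function $\gamma$ on $(0,t)$ such that
\begin{equation}\label{eq:tails}
\gamma(\sigma)\ge(\delta(E)-2\sigma)_+,\qquad\N\ge2\tau t-t^2+\int_0^t\gamma(\sigma)\,d\sigma.
\end{equation}
This implies \eqref{eq:key}, since $\int_0^s(\delta(E)-2\sigma)\,d\sigma=s\,\delta(E)-s^2$.

Consider $E=A$. For $0<\sigma<t$ choose $a_\sigma<a'_\sigma$ in $[0,p]$ so that $A$ has measure
$\sigma$ to the left of $a_\sigma$, and measure $\sigma$ to the right of $a'_\sigma$. Let
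$\gamma(\sigma)=|[a_\sigma,a'_\sigma]\setminus A|$. Then $\delta(A)\le2\sigma+\gamma(\sigma)$ and
$a'_\sigma-a_\sigma=|A|-2\sigma+\gamma(\sigma)$. If $A'\subset A$ has measure $t$ then
$\min(g,t)\ge\one_{A'}*\one_B$. Take for $A'$ the leftmost portion of $A$ when integrating over
$(-\infty,u)$, and the rightmost portion when integrating over $(v,\infty)$. By \eqref{eq:long},
\[
\int\min(g,t)\ge\int_0^t\big(|B\cap(-\infty,u-a_\sigma)|+(v-u)
+|B\cap(v-a'_\sigma,\infty)|\big)\,d\sigma.
\]
The two half-lines are separated by a gap of length $(v-u)-(a'_\sigma-a_\sigma)$, which is
positive because $v-u>p$. So the integrand is at least $|B|+a'_\sigma-a_\sigma$. Therefore
\[
\N+t|C|\ge\int\min(g,t)\ge t(|A|+|B|)-t^2+\int_0^t\gamma,
\]
which is \eqref{eq:tails}. Since $B\subset[0,p]$, the same reasoning applies to $E=B$.

Finally consider $E=C$. Choose $z_\sigma<u$ and $z'_\sigma>v$ with
$|[z_\sigma,u]\setminus C|=|[v,z'_\sigma]\setminus C|=\sigma$, and let
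$\gamma(\sigma)=|C\setminus[z_\sigma,z'_\sigma]|$. Since $(u,v)\subset C$, we have
$\delta(C)\le2\sigma+\gamma(\sigma)$ and $z'_\sigma-z_\sigma=|C|+2\sigma-\gamma(\sigma)$. Because
$z'_\sigma-p>z_\sigma$ and $G'\le1$, \eqref{eq:G} gives
\begin{align*}
g(z_\sigma)+g(z'_\sigma)&\ge\Gamma+G(z_\sigma)-G(z'_\sigma-p)\\
&\ge|A|+|B|-(z'_\sigma-z_\sigma)=2\tau-2\sigma+\gamma(\sigma).
\end{align*}
The maps $\sigma\mapsto z_\sigma$ and $\sigma\mapsto z'_\sigma$ are measure-preserving
parametrizations of disjoint subsets of $\R\setminus C$, up to null sets. Hence
$\N=\int_{\R\setminus C}g\ge\int_0^t(g(z_\sigma)+g(z'_\sigma))\,d\sigma$, and \eqref{eq:tails}
follows. \qed

\end{document}
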